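\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide,paralist}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\conv{\operatorname{conv}}
\newcommand\aff{\operatorname{aff}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Separators of inscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that deleting $d+1+k$ vertices from an inscribed $d$-polytope leaves at most $(k+2)^{O(1)}$ components, independently of $d$. For simplicial polytopes and $k=0$ the sharp bound is~$3$. This extends the Gonska--Ziegler obstruction from stacked polytopes to all polytopes. We also determine which vertices of a stacked polytope can be placed on an enclosing sphere.
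\end{abstract}

\section{Introduction}

\begin{quote}
\emph{Into how many pieces can a few vertices cut an inscribed polytope?}
\end{quote}
For polytopes without metric constraints, Klee \cite{Klee} showed that deleting $s>d$ vertices can leave as many components as a $d$-polytope with $s$ vertices can have facets. For $s=d+1+k$ and fixed $k$, this is of order $d^{k+1}$.

Polytopes with all vertices on a sphere are more restricted. Steinitz \cite{Steinitz} bounded their independent sets for $d=3$, and Gr\"unbaum \& Jucovi\v c \cite{GJ} extended his argument to all dimensions. Dillencourt \cite{Dil} proved that deleting $s$ vertices from an inscribed $3$-polytope leaves at most $s$ components; see Biniaz \cite{Bin} for a short proof in the Delaunay setting. In the simplicial case the bound is $s-1$ for $s\ge2$, by Dillencourt \& Smith \cite{DS}.

A much stronger restriction appears in the work of Gonska \& Ziegler \cite{GZ}. They proved that a stacked $d$-polytope is inscribable exactly if its dual tree has maximal degree at most~$3$. Thus the $d+1$ vertices of a simplex of the stacked triangulation separate at most three components, however large $d$ is. Strong necessary conditions for general polytopes are asked for in the survey of Padrol \& Ziegler \cite{PZ}; an obstruction of a different kind, based on Miquel's theorem, was found by Doolittle et al.\ \cite{Doo}.

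Our main result is that a bound independent of the dimension holds for all inscribed polytopes and all separators.

\begin{theorem}\label{thm:polytopes}
There is an absolute constant $C$ with the following property. Let $P$ be an inscribable $d$-polytope, $d\ge3$, let $S$ be any set of $d+1+k$ vertices, $k\ge0$, and let $m$ be the number of components of the graph of $P$ after deletion of $S$.
\begin{compactenum}[\rm(1)]
\item We have $m\le(k+2)^C$.
\item If $P$ is simplicial and $k=0$, then $m\le3$.
\end{compactenum}
\end{theorem}

Part (2) is sharp, and it contains the ``only if'' part of the Gonska--Ziegler theorem. The correct bound in part (1) is at least $k+3$ (Example~\ref{ex}). We conjecture that $k+3$ is the truth for simplicial polytopes. This holds for $d=3$ by \cite{DS} and for $k=0$ by part~(2), but we have not been able to prove it in general, and our value of $C$ is very large.

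Stereographic projection gives the following version (Section~\ref{subsec:inscribed}).

\begin{theorem}\label{thm:Delaunay}
Deleting $d+k$ vertices from the graph of a Delaunay subdivision in $\R^{d-1}$ leaves at most $(k+2)^C$ components. For points in general position, deleting $d$ vertices leaves at most three components.
\end{theorem}

For stacked polytopes we obtain a complete answer to a finer question.

\begin{theorem}\label{thm:stacked}
For a set $U$ of vertices of a stacked $d$-polytope $P$, $d\ge3$, the following are equivalent:
\begin{compactenum}[\rm(1)]
\item $P$ has a realization in the unit ball in which exactly the vertices in $U$ lie on the sphere.
\item For every strictly convex body $K\subset\R^d$, there is a realization of $P$ in $K$ in which exactly the vertices in $U$ lie on $\partial K$.
\item The simplices of some subtree of maximal degree at most $3$ of the dual tree cover $U$.
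\end{compactenum}
\end{theorem}

If $U$ consists of all vertices, then (1)$\Leftrightarrow$(3) is the Gonska--Ziegler theorem. Gonska \& Padrol \cite{GP} asked which polytopes are inscribable in every smooth strictly convex body, and gave stacked examples whose dual tree is a path. Theorem~\ref{thm:stacked} settles their question for stacked polytopes.

\section{Separators and hidden sets}

\subsection{Inscribed polytopes and Delaunay subdivisions}\label{subsec:inscribed}

A polytope is \emph{inscribed} if its vertices lie on a sphere, which we take to be the unit sphere. It is \emph{inscribable} if it has an inscribed realization.

Let $V\subset\R^{d-1}$ be finite and affinely spanning. Lift $V$ to the unit sphere by inverse stereographic projection, add the north pole, and let $P$ be the convex hull. The Delaunay graph of $V$ is the graph of $P$ without the north pole, and $P$ is simplicial if $V$ is in general position \cite[Sect.~2.4]{GZ}. So Theorem~\ref{thm:Delaunay} follows from Theorem~\ref{thm:polytopes} by including the north pole in $S$.

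A \emph{stacked} polytope arises from a simplex by repeatedly adding a vertex that lies beyond one facet and beneath all others. Each step glues on a $d$-simplex, and the dual graph of the resulting triangulation is the \emph{dual tree}. The simplices that contain a given vertex form a subtree.

\begin{example}\label{ex}
Take a path with $k+1$ nodes, and attach $k+3$ leaves so that every node of the path gets degree $3$. A stacked polytope with this dual tree is inscribable. Deleting the $d+1+k$ vertices of the simplices on the path leaves $k+3$ isolated vertices.
\end{example}

\subsection{Hidden sets}

We borrow the following term from Banakh \& Hetman \cite{BH}.

\begin{definition}[hidden set]
A finite set $W$ disjoint from a polytope $Q$ is \emph{hidden} behind $Q$ if every segment between two points of $W$ meets $Q$. It is \emph{strictly hidden} if every such segment meets the interior of $Q$.
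\end{definition}

As in \cite{Bin}, we keep only one vertex from each component.

\begin{lemma}\label{lem:hidden}
Let $S$ be a set of vertices of a $d$-polytope $P$, and let $W$ consist of at least three vertices from distinct components of the graph of $P$ without $S$. Then $Q=\conv(S)$ is $d$-dimensional and $W$ is hidden behind $Q$. If $P$ is simplicial, then $W$ is strictly hidden.
\end{lemma}

\begin{proof}
From every vertex there is a strictly increasing path to the face that maximizes a given linear function. Hence the vertices in an open halfspace induce a connected graph, and if there are any, then every vertex on the bounding hyperplane is adjacent to one of them.

In particular, if $S$ lies in a hyperplane, then there are at most two components. So $\dim Q=d$. If a segment $[w,w']$ misses $Q$, then some open halfspace contains $w,w'$ and no point of $S$, so $w$ and $w'$ lie in the same component.

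If $[w,w']$ misses the interior of $Q$, then some closed halfspace contains $w,w'$ and has no point of $S$ in its interior. If there is a vertex in this interior, then again $w,w'$ lie in the same component. Otherwise they lie on a common proper face, and for simplicial $P$ they are adjacent.
\end{proof}

\subsection{Common decompositions}\label{subsec:decomp}

In the rest of this section and in Section~\ref{sec:main}, $S$ is an affinely spanning set of $d+1+k$ points on the unit sphere, and $W=\{w_1,\dots,w_m\}$ is a subset of the sphere that is hidden behind $Q=\conv(S)$. We identify $w_i$ with its index $i$ when convenient.

The affine function $\lambda_i(x):=2-2\langle w_i,x\rangle$ equals $|x-w_i|^2$ on the sphere. So it is positive on $S$ and vanishes at $w_i$. All our bounds for general $k$ come from the following inequality.

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
Let $J\subseteq W$ with $|J|\ge2$. Suppose that
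\[
\lambda_i=\sum_s\gamma_i(s)f_s\qquad(i\in J),
\]
where the $f_s$ are finitely many affine functions that are nonnegative on $S$, and all $\gamma_i(s)>0$. Then there are indices $s_i$ $(i\in J)$ such that the numbers
\[
\chi_{ij}:=\sqrt{\frac{\gamma_i(s_j)\,\gamma_j(s_i)}{\gamma_i(s_i)\,\gamma_j(s_j)}}
\qquad\text{satisfy}\qquad
\sum_{i\ne j}\chi_{ij}\le|J|,
\]
where the sum is over ordered pairs.
\end{lemma}

\begin{proof}
For $i\ne j$ choose $a_{ij},a_{ji}>0$ with sum $1$ and $a_{ij}w_i+a_{ji}w_j\in Q$. Put $V_j:=\{s:f_s(w_j)<0\}$. For $s\in V_j$ and $i\ne j$ we have
\[
f_s(w_i)\ge\frac{a_{ji}}{a_{ij}}\,|f_s(w_j)|>0,
\]
so the sets $V_j$ are disjoint. The values $f_s(w_i)$ are not all zero, since $\lambda_j(w_i)>0$ for $j\ne i$. Thus $\lambda_i(w_i)=0$ yields
\[
0<n_i:=\sum_{s\in V_i}\gamma_i(s)|f_s(w_i)|
=\sum_{s\notin V_i}\gamma_i(s)f_s(w_i)
\ge\sum_{j\ne i}\frac{a_{ji}}{a_{ij}}\sum_{s\in V_j}\gamma_i(s)|f_s(w_j)|.
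\]
Choose $s_j\in V_j$ at random, with probabilities $\gamma_j(s)|f_s(w_j)|/n_j$, and set
\[
X_{ij}:=\frac{a_{ji}\,n_j}{a_{ij}\,n_i}\cdot\frac{\gamma_i(s_j)}{\gamma_j(s_j)}.
\]
The inequality above says that $\sum_{j\ne i}X_{ij}$ has expectation at most $1$. So $\sum_{i\ne j}X_{ij}\le|J|$ for some outcome. Finally, $X_{ij}+X_{ji}\ge2\sqrt{X_{ij}X_{ji}}=2\chi_{ij}$.
\end{proof}

One decomposition is always available. It is given by the Wachspress coordinates of the polar of $Q$, see Warren \cite{War}. We write $\hat x:=(1,x)$.

\begin{lemma}\label{lem:Wachspress}
There are affine functions $f_F$, nonnegative on $S$, and sets $U_F\subset S$ of size $k+1$, such that every affine function $\lambda$ that is positive on $S$ is a positive multiple of
\[
\sum_F\Big(\prod_{x\in U_F}\lambda(x)\Big)f_F.
\]
\end{lemma}

\begin{proof}
Triangulate $\partial Q$ without new vertices. For each maximal simplex $F=\{x_1,\dots,x_d\}$ put $U_F:=S\setminus F$ and $f_F(y):=\pm\det(\hat y,\hat x_1,\dots,\hat x_d)$, with the sign chosen so that $f_F\ge0$ on $Q$. Regard $f_F$ and $\lambda$ as linear functions on $\R^{d+1}$.

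The points $\hat x/\lambda(x)$, $x\in S$, span a projective image of $Q$ in the hyperplane $\{\lambda=1\}$. At any interior point of this polytope, the linear function $\sum_Ff_F/\prod_{x\in F}\lambda(x)$ equals a fixed positive multiple of the volume, as one sees by coning over the boundary. So this function is a positive multiple of $\lambda$. Now multiply it by $\prod_{x\in S}\lambda(x)$.
\end{proof}

\subsection{Leverage}

Let $D\subset\R^S$ be the $k$-dimensional space of affine dependencies of $S$. A function on $S$ is the restriction of an affine function exactly if it is orthogonal to $D$, and then the affine function is unique.

\begin{definition}[leverage]
For a weight $\mu:S\to\R_{>0}$ put $\|\delta\|_\mu:=\sum_x\mu(x)|\delta(x)|$. The \emph{leverage} of $x\in S$ is
\[
\ell_\mu(x):=\max_{0\ne\delta\in D}\frac{\mu(x)|\delta(x)|}{\|\delta\|_\mu},
\]
or $0$ if $k=0$. For $Z\subseteq S$ we write $\ell_\mu(Z):=\sum_{x\in Z}\ell_\mu(x)$.
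\end{definition}

The following bound is a standard consequence of Auerbach's lemma.

\begin{lemma}\label{lem:leverage}
For every weight $\mu$ we have $\ell_\mu(S)\le k$.
\end{lemma}

\begin{proof}
Choose $\delta_1,\dots,\delta_k\in D$ of norm $1$ with maximal absolute determinant. By Cramer's rule, the coordinates of any $\delta\in D$ in this basis have absolute value at most $\|\delta\|_\mu$. Hence $\ell_\mu(x)\le\sum_a\mu(x)|\delta_a(x)|$, and we sum over $x$.
\end{proof}

\section{A simplex hides at most three points}\label{sec:simplex}

Together with Lemma~\ref{lem:hidden}, the next proposition gives part (2) of Theorem~\ref{thm:polytopes}. Like Gonska \& Ziegler we reduce to dimension $3$, but we do this by merging vertices. We then use Steinitz's theorem that an inscribed simplicial $3$-polytope has no independent set containing half of its vertices \cite{Steinitz} \cite[Sect.~1]{PZ}.

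\begin{proposition}\label{prop:simplex}
No four points of the unit sphere are strictly hidden behind a $d$-simplex that is contained in the unit ball.
\end{proposition}

\begin{proof}
Suppose that $w_1,\dots,w_4$ are such points, and let $\mathcal L\subset\R^{d+1}$ be the cone over the ball. Write $\hat w_i=\sum_xy_i(x)\hat x$, where $x$ ranges over the vertices of the simplex. There are $a_{ij}>0$ such that $a_{ij}y_i+a_{ji}y_j$ is positive in all coordinates, for all $i\ne j$. So the nonempty sets $N_j:=\{x:y_j(x)<0\}$ are disjoint. Put
\[
b_j:=\sum_{x\in N_j}|y_j(x)|\,\hat x,\qquad
c_{ij}:=\min_{x\in N_j}\frac{y_i(x)}{|y_j(x)|}>\frac{a_{ji}}{a_{ij}},\qquad
u_i:=-b_i+\sum_{j\ne i}c_{ij}b_j.
\]
The vectors $b_j\in\mathcal L$ are linearly independent, and $o:=b_1+\dots+b_4$ lies in the interior of $\mathcal L$. The difference $\hat w_i-u_i$ is a nonnegative combination of the $\hat x$, so $u_i$ does not lie in the interior of $\mathcal L$. Moreover, $a_{ij}u_i+a_{ji}u_j$ is a strictly positive combination of $b_1,\dots,b_4$.

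Add a nonnegative multiple of $o$ to each $u_i$ so that it reaches $\partial\mathcal L$. This preserves the last property, which also shows that the new $u_i$ are nonzero.

Next choose $t_j\ge0$ with $b_j':=b_j-t_jo\in\partial\mathcal L$. These vectors are nonzero, so $\sum_jb_j'=(1-\sum_jt_j)\,o$ is a nonzero vector in $\mathcal L$, that is, a positive multiple of $o$. Hence the cone spanned by the $b_j'$ contains $o$ and all the $b_j$.

All these vectors lie in one $4$-dimensional subspace. Dehomogenizing, we get a tetrahedron inscribed in a $2$-sphere, and four points on that sphere such that every segment between two of them meets the interior of the tetrahedron. After a small perturbation along the sphere, the eight points span an inscribed simplicial $3$-polytope with four independent vertices. This contradicts Steinitz's theorem.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{thm:stacked}]
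Take a minimal nonempty subtree $T$ whose simplices cover $U$, and suppose that a node $\sigma$ has degree at least $4$ in $T$. Each branch of $T$ at $\sigma$ contains a leaf. This leaf has a vertex that lies in no other simplex of $T$, and by minimality this vertex is in $U$. We obtain four vertices on the sphere that lie in different components after the vertices of $\sigma$ are deleted. This contradicts Lemma~\ref{lem:hidden} and Proposition~\ref{prop:simplex}.
\end{proof}

\section{Two stackings are possible in every strictly convex body}

Since $(2)\Rightarrow(1)$ is trivial, only $(3)\Rightarrow(2)$ remains to be shown in Theorem~\ref{thm:stacked}. For the ball, the following step is due to Gonska \& Ziegler \cite[Sect.~3]{GZ}.

\begin{proposition}\label{prop:two}
Let $P$ be a simplicial $d$-polytope with all vertices on the boundary of a strictly convex body $K$, and let $F_1,F_2$ be facets at a vertex of degree $d$. Then one can stack onto $F_1$ and then onto $F_2$, with both new vertices on $\partial K$.
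\end{proposition}

\begin{proof}
Choose affine coordinates $z_1,\dots,z_d$ in which the vertex is $0$, its neighbors are $e_1,\dots,e_d$, and the facets at $0$ are $F_j=P\cap\{z_j=0\}$. The plane spanned by $e_1,e_2$ meets $\partial K$ in a strictly convex curve, which $0,e_1,e_2$ divide into three arcs. Take $x_1=(-a_1,b_1,0,\dots,0)$ on the arc from $0$ to $e_2$, and $x_2=(b_2,-a_2,0,\dots,0)$ on the arc from $0$ to $e_1$. Here $a_i,b_i>0$. Moreover $b_1b_2>a_1a_2$, since otherwise the extreme point $0$ of $K$ would lie in $\conv\{x_1,x_2,e_2\}$.

Choose both points so close to $0$ that they are beneath all facets that miss $0$. Having fixed $x_1$, choose $x_2$ so close to $0$ that it is also strictly on the same side of $\aff\{x_1,e_2,\dots,e_d\}$ as $0$.

Now replace $x_i$ by the point where the ray from the interior point $\frac13(e_1+e_2)$ through $x_i+\eps(e_3+\dots+e_d)$ leaves $K$. For small $\eps>0$ all strict inequalities above persist, and the coordinates $z_3,\dots,z_d$ of both points become positive.

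Then $x_1$ is beyond $F_1$ only. After stacking it, the new facets that contain $0$ are defined by the inequalities $a_1z_j+z_j(x_1)z_1\ge0$ for $j\ge2$. The point $x_2$ satisfies all of them strictly, so it is beyond $F_2$ only.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$ in Theorem~\ref{thm:stacked}]
Root the given subtree at a leaf, so that every node has at most two children. Inscribe the root simplex in $K$. When the children of a node are to be attached, the relevant facets share a vertex of degree $d$: for a node other than the root, this is the vertex that was created with it. So Proposition~\ref{prop:two} inscribes the whole subtree in $K$.

Relative interiors of facets lie in the interior of $K$. Hence all remaining stackings can be done with interior points of $K$. Finally, move the vertices outside $U$ slightly into the interior; this does not change the type of a simplicial polytope.
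\end{proof}

\section{Large hidden sets are impossible}\label{sec:main}

We return to the setting of Section~\ref{subsec:decomp}. By Lemma~\ref{lem:hidden}, part (1) of Theorem~\ref{thm:polytopes} amounts to the bound $|W|\le(k+2)^C$.

We bound three kinds of subsets of $W$. Sequences of points at rapidly growing distances from a center are handled by Wachspress coordinates (Proposition~\ref{prop:chain}). Next we show that any sufficiently large group of points of $W$ requires a fixed amount of leverage in the region where its functions $\lambda_i$ differ (Lemma~\ref{lem:local}). This bounds the number of clusters that are far from each other (Proposition~\ref{prop:clusters}), and the size of well-separated subsets of a ball (Proposition~\ref{prop:separated}). A greedy argument then combines the three bounds.

We fix the constants
\[
t:=4000,\qquad \eps:=\tfrac1{110},\qquad L:=500.
\]

\subsection{Chains}

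\begin{proposition}\label{prop:chain}
Let $c\in\R^d$ and $\sigma:=8(k+1)$. Suppose that $w_1,\dots,w_N\in W$ have distances $R_i:=|w_i-c|>0$ with $R_{i+1}\ge4\sigma^2R_i$. Then $N\le3(k+2)^3$.
\end{proposition}

\begin{proof}
We may assume $N\ge2$. Lemmas~\ref{lem:decomp} and~\ref{lem:Wachspress} give sets $U_1,\dots,U_N\subset S$ of size $k+1$ with $\sum_{i\ne j}\chi_{ij}\le N$, where
\[
\chi_{ij}=\prod_{x\in U_j}\frac{|w_i-x|}{|w_j-x|}\ \prod_{x\in U_i}\frac{|w_j-x|}{|w_i-x|}.
\]
Say that $x$ is \emph{at level $i$} if $R_i/\sigma\le|x-c|\le\sigma R_i$, and \emph{below} or \emph{above} level $i$ if $|x-c|$ is smaller or larger than that. The levels are disjoint. Put $M_i(x):=\max\{R_i,|x-c|\}$. Then always $|w_i-x|\le2M_i(x)$, and if $x$ is not at level $i$, then
\[
1-\tfrac1\sigma\le\frac{|w_i-x|}{M_i(x)}\le1+\tfrac1\sigma.
\]
The \emph{type} of $i$ is the pair $(b,n)$, where $U_i$ has $b$ points below level $i$ and $n$ points at level $i$. Call $i<j$ \emph{compatible} if they have the same type, $U_j$ has no point at level $i$, and $U_i$ has no point at level $j$.

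For a compatible pair of type $(b,n)$ put $T:=R_j/R_i$ and $\varphi:=M_j/M_i$, so that $1\le\varphi\le T$. We have $\varphi=T$ below level $i$, $\varphi\ge T/\sigma$ at level $i$, $\varphi\le\sigma$ at level $j$, and $\varphi=1$ above level $j$. Therefore
\[
\chi_{ij}\ \ge\ \Big(\frac{\sigma-1}{\sigma+1}\Big)^{2(k+1)}4^{-n}\,
\frac{\prod_{x\in U_i}\varphi(x)}{\prod_{x\in U_j}\varphi(x)}
\ \ge\ \frac12\cdot4^{-n}\,\frac{T^b(T/\sigma)^n}{T^b\sigma^n}\ \ge\ \frac12.
\]
There are at most $(k+2)^2$ types, so at least $N^2/(k+2)^2-N$ ordered pairs of distinct indices have equal type. Each $U_j$ meets at most $k+1$ levels, so at most $2(k+1)N$ of these pairs are not compatible. Hence
\[
2N\ge\frac{N^2}{(k+2)^2}-N-2(k+1)N,
\]
that is, $N\le(2k+5)(k+2)^2$.
\end{proof}

\subsection{A local obstruction}

\begin{lemma}\label{lem:eight}
Given eight pairs of points $(w_i,x_i)$ with $r_i:=|w_i-x_i|>0$, there are $i\ne j$ with $|w_i-x_j|\,|w_j-x_i|\ge r_ir_j/32$.
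\end{lemma}

\begin{proof}
Suppose not. Consider a pair with $r_i\le r_j$, and put $A:=|w_i-x_j|$ and $B:=|w_j-x_i|$. If $r_j\le2r_i$, then $\min\{A,B\}<r_i/4$. If $r_j>2r_i$, then $A+B\ge r_j-r_i>r_j/2$, so $\max\{A,B\}>r_j/4$ and $\min\{A,B\}<r_i/8$. Hence there is a tournament on the indices in which
\[
i\to j\quad\text{implies}\quad|w_i-x_j|<\tfrac14\min\{r_i,r_j\}.
\]
If $i\to j$, $j\to l$ and $i\to l$, then
\[
r_j\le|w_j-x_l|+|x_l-w_i|+|w_i-x_j|<\tfrac12r_j+\tfrac14\min\{r_i,r_l\},
\]
so $r_j<\min\{r_i,r_l\}$. Every tournament on eight vertices contains a transitive one on four vertices. For its two middle vertices $j,l$ we get both $r_j<r_l$ and $r_l<r_j$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $J\subseteq W$ with $|J|=t$, let $\mu$ be a weight, $0<\beta\le1$, and $Z\subseteq S$. Suppose that for all $i,j\in J$
\begin{compactenum}[\rm(i)]
\item $\lambda_i\le\mu$ on $S$, and
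\item $\lambda_i\ge\beta\mu$ and $\lambda_i\ge(1-\eps)\lambda_j$ on $S\setminus Z$.
\end{compactenum}
Then $\ell_\mu(Z)>\eps\beta$.
\end{lemma}

\begin{proof}
Suppose that $\ell_\mu(Z)\le\eps\beta$. We construct a decomposition that violates Lemma~\ref{lem:decomp}. Put
\[
\nu:=\max_{i\in J}\lambda_i,\qquad \kappa_z:=\frac{2\ell_\mu(z)}{\beta\mu(z)}\quad(z\in Z).
\]
By (i) we have $\sum_z\lambda_i(z)\kappa_z\le2\eps$ for all $i\in J$.

For $\delta\in D$, the set $Z$ contributes at most $\ell_\mu(Z)\|\delta\|_\mu\le\frac12\|\delta\|_\mu$ to the norm. Since $\nu\ge\beta\mu$ outside $Z$, this gives
\[
|\delta(z)|\le\kappa_z\sum_{x\notin Z}\nu(x)|\delta(x)|\qquad(z\in Z).
\]
By the Hahn--Banach theorem there is a function $g_z$ on $S$, orthogonal to $D$ and thus affine, that equals $1$ at $z$, vanishes on $Z\setminus\{z\}$, and satisfies $|g_z|\le\kappa_z\nu$ on $S\setminus Z$.

Fix $i_0\in J$. The affine function $h:=\lambda_{i_0}-\sum_z\lambda_{i_0}(z)g_z$ vanishes on $Z$ and satisfies $\nu/2\le h\le2\nu$ on $S\setminus Z$. So $f_z:=g_z+2\kappa_zh$ agrees with $g_z$ on $Z$, and $0\le f_z\le5\kappa_z\nu$ on $S\setminus Z$. The remainders
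\[
q_i:=\lambda_i-\sum_{z\in Z}\lambda_i(z)f_z
\]
vanish on $Z$, and on $S\setminus Z$ they satisfy
\[
\tfrac9{10}\nu=(1-11\eps)\nu\le q_i\le\nu.
\]
Let $\bar q$ be their average. Then $f_j:=q_j-\frac9{10}\bar q$ is nonnegative on $S$ for each $j\in J$, and $\sum_jf_j=\frac t{10}\bar q$. We obtain
\[
\lambda_i=\sum_{z\in Z}\lambda_i(z)f_z+f_i+\frac9t\sum_{j\in J}f_j.
\]

Apply Lemma~\ref{lem:decomp} to this decomposition. At least $t/2$ of the indices $s_i$ lie in $J$, or at least $t/2$ of them lie in $Z$. If $s_i,s_j\in J$, then $\chi_{ij}\ge9/(t+9)$. So in the first case
\[
\sum_{i\ne j}\chi_{ij}\ge2000\cdot1999\cdot\tfrac9{4009}>t.
\]
If $s_i,s_j\in Z$, then
\[
\chi_{ij}=\frac{|w_i-s_j|\,|w_j-s_i|}{|w_i-s_i|\,|w_j-s_j|}.
\]
Averaging Lemma~\ref{lem:eight} over all sets of eight indices shows that at least a fraction $1/28$ of these pairs have $\chi_{ij}\ge1/32$. So in the second case $\sum_{i\ne j}\chi_{ij}\ge2000\cdot1999/896>t$. Both cases contradict Lemma~\ref{lem:decomp}.
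\end{proof}

\subsection{Clusters}

\begin{proposition}\label{prop:clusters}
Consider $N$ closed balls with centers $c_a$ and radii $r_a>0$, each of which contains at least $t$ points of $W$. If $|c_a-c_b|>2L\max\{r_a,r_b\}$ for all $a\ne b$, then $N\le440k$.
\end{proposition}

\begin{proof}
Put $\mu_a(x):=(r_a+|x-c_a|)^2$ and $Z_a:=\{x\in S:|x-c_a|\le Lr_a\}$. The sets $Z_a$ are disjoint. For a point $w_i$ in the ball $a$ we have $\lambda_i\le\mu_a$ on $S$, and on $S\setminus Z_a$ we have
\[
\lambda_i\ge\Big(\frac{L-1}{L+1}\Big)^2\mu_a\ge(1-\eps)\mu_a.
\]
So Lemma~\ref{lem:local} with $\beta=\frac12$ gives $\ell_{\mu_a}(Z_a)>1/220$.

We compare all these leverages with the one for the single weight $\omega:=\min_a\mu_a/r_a$. For $z\in Z_a$ and $b\ne a$ we have $|z-c_b|>L\max\{r_a,r_b\}$, and hence $\mu_b(z)/r_b\ge L^2r_a$. On the other hand, $\mu_a(z)/r_a\le(L+1)^2r_a$. Thus $\mu_a/r_a\le2\omega$ on $Z_a$, while $\mu_a/r_a\ge\omega$ everywhere.

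Scaling a weight does not change leverage, so $\ell_{\mu_a}(Z_a)\le2\ell_\omega(Z_a)$. Now Lemma~\ref{lem:leverage} yields $N/220\le2k$.
\end{proof}

\subsection{Separated sets}

The Gaussian shift in the next proof is taken from the proof of the dual Sudakov inequality in Ledoux \& Talagrand \cite[Sect.~3.3]{LT}.

\begin{proposition}\label{prop:separated}
There is an absolute constant $C_1$ such that the following holds. If $N$ points of $W$ lie in a ball of radius $R$ and have pairwise distances greater than $R/(4L)$, then $N\le(k+2)^{C_1}$.
\end{proposition}

\begin{proof}
Let $c$ be the center of the ball and $\mu(x):=(R+|x-c|)^2$. Then $\lambda_i\le\mu$ on $S$ for all the given points. We use the absolute constants
\[
\beta:=(16L+1)^{-2},\qquad\theta:=\eps\beta,\qquad\eta:=\theta/t^2.
\]
The sets $Y_i:=\{x\in S:|x-w_i|\le R/(8L)\}$ are disjoint. For $x\in S\setminus Y_i$ we have
\[
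R+|x-c|\le2R+|x-w_i|\le(16L+1)|x-w_i|,
\]
so $\lambda_i(x)\ge\beta\mu(x)$. Discard the points with $\ell_\mu(Y_i)>\eta$. By Lemma~\ref{lem:leverage}, at least $N-k/\eta$ points remain.

Define vectors in $\R^{d+1}$ by
\[
v_i:=\Big(\frac{|w_i-c|^2}{R^2},\ \frac{w_i-c}R\Big),\qquad
\xi(x):=\frac{\big(R^2,\ -2R(x-c)\big)}{\mu(x)}.
\]
Then $|v_i|^2\le2$ and $|\xi(x)|\le1$, and for $x\in S$ we have
\[
\lambda_i(x)-\lambda_j(x)=\mu(x)\,\langle v_i-v_j,\xi(x)\rangle.
\]
Let $\tau:=\sqrt{2\ln(8(k+1)/\eta)}$, and consider the centrally symmetric set
\[
G:=\Big\{g\in\R^{d+1}:\ \ell_\mu\big(\{x\in S:|\langle g,\xi(x)\rangle|>\tau\}\big)\le\eta/2\Big\}.
\]
For a standard Gaussian vector $g$, the leverage in this definition has expectation at most $2ke^{-\tau^2/2}\le\eta/4$. So $G$ has Gaussian measure at least $\frac12$.

By symmetry, a translate $G+u$ has measure $e^{-|u|^2/2}\int_G\cosh\langle g,u\rangle\ge\frac12e^{-|u|^2/2}$, where the integral is with respect to the Gaussian measure. Hence each of the sets $G+(2\tau/\theta)v_i$ has measure at least
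\[
p:=\tfrac12e^{-4\tau^2/\theta^2}=\tfrac12\big(8(k+1)/\eta\big)^{-8/\theta^2}.
\]

Suppose that $(N-k/\eta)\,p\ge t$. Then there is a set $J$ of $t$ remaining points whose translates have a common point. For $i,j\in J$ the vector $(2\tau/\theta)(v_i-v_j)$ is a difference of two elements of $G$. Therefore the set
\[
Y_{ij}:=\{x\in S:|\lambda_i(x)-\lambda_j(x)|>\theta\mu(x)\}
\]
has leverage at most $\eta$.

Let $Z$ be the union of all $Y_i$ and $Y_{ij}$ with $i,j\in J$. Then $\ell_\mu(Z)\le t^2\eta=\eps\beta$. On $S\setminus Z$ we have $\lambda_i\ge\beta\mu$ and $\lambda_i\ge\lambda_j-\eps\beta\mu\ge(1-\eps)\lambda_j$. This contradicts Lemma~\ref{lem:local}. So $N<k/\eta+t/p$, which is bounded by a fixed power of $k+2$.
\end{proof}

\subsection{The polynomial bound}

\begin{proof}[Proof of part {\rm(1)} of Theorem~\ref{thm:polytopes}]
We may assume $|W|\ge t$. For $w\in W$ let $\rho(w)>0$ be the radius of the smallest closed ball with center $w$ that contains at least $t$ points of $W$.

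Go through $W$ in order of nondecreasing $\rho$. Declare $w$ to be a \emph{center} if $|w-c|>2L\rho(w)$ for all earlier centers $c$. Otherwise assign it to a center $c$ with $|w-c|\le2L\rho(w)$. By Proposition~\ref{prop:clusters} there are at most $440k$ centers.

Fix a center $c$, and sort the points assigned to it into the shells $R/2<|w-c|\le R$, where $R$ ranges over the integer powers of $2$.

A point $w$ in such a shell has $\rho(w)>R/(4L)$, so fewer than $t$ points of $W$ lie within distance $R/(4L)$ from it. A greedy choice therefore selects at least a fraction $1/t$ of the points in the shell, with pairwise distances greater than $R/(4L)$. By Proposition~\ref{prop:separated}, each shell has at most $t(k+2)^{C_1}$ points.

Now take one point from every $n$-th nonempty shell, starting with the innermost one, where
\[
n:=\lceil\log_2(8\sigma^2)\rceil\le5(k+2),\qquad \sigma=8(k+1).
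\]
The distances of consecutive points from $c$ grow by a factor of at least $2^{n-1}\ge4\sigma^2$. By Proposition~\ref{prop:chain} there are at most $15(k+2)^4$ nonempty shells. Altogether,
\[
|W|\le440k\,\big(1+15t\,(k+2)^{C_1+4}\big),
\]
which is at most $(k+2)^C$ for a suitable absolute constant $C$.
\end{proof}

\end{document}
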